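\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pdl}{\ensuremath{\mathrm{PDL}}}
\newcommand{\cpdl}{\ensuremath{\mathrm{PDL}^{\#}}}
\newcommand{\wcl}{\ensuremath{\mathrm{WCL}}}
\newcommand{\fotc}{\ensuremath{\mathrm{FO(TC^1)}}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\model}{\mathbb{S}}
\newcommand{\tree}{\mathbb{T}}
\newcommand{\acts}{\mathsf{D}}
\newcommand{\ewc}{\exists_{wc}}
\newcommand{\awc}{\forall_{wc}}
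\newcommand{\tp}{\mathrm{tp}}
\newcommand{\told}{\mathrm{old}}
\newcommand{\tnew}{\mathrm{new}}
\newcommand{\fin}{\mathsf{end}}

\title{A short proof of the characterization theorem\\ for PDL and weak chain logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of Carreiro's theorem that \pdl{} is, effectively, the bisimulation-invariant fragment of weak chain logic (\wcl). The proof has two parts:
\begin{enumerate}
\item[(1)] \emph{Expressiveness on trees}: once \pdl{} is allowed to count children, a quantifier over finite chains can be replaced by a single program.
\item[(2)] \emph{Expressiveness modulo bisimilarity}: on $\omega$-unravellings the counting can be erased.
\end{enumerate}
The only tool is Kleene's theorem on finite words. No tree automata, games, fixpoint logics or composition theorems are needed.

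\medskip\noindent
\textbf{Keywords:} Propositional Dynamic Logic, weak chain logic, bisimulation, quantifier elimination.
\end{abstract}

\section{Introduction}

This article compares two logics that speak about finite paths. Propositional Dynamic Logic (\pdl) describes such paths by regular expressions with tests. Weak chain logic (\wcl) is monadic second-order logic with the set quantifiers restricted to subsets of finite paths.

\paragraph{Expressiveness modulo bisimilarity.}
Van Benthem~\cite{vB76} identified modal logic with the bisimulation-invariant part of first-order logic. Janin and Walukiewicz~\cite{JW96} did the same for the $\mu$-calculus and monadic second-order logic. The corresponding result for \pdl{} is due to Carreiro~\cite[Theorem~1.7]{Car15a}; see also~\cite{Car15b,Car15c}. We reprove it in full, for arbitrary labelled transition systems.

\begin{theorem}\label{thm:main}
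\pdl{} is effectively equivalent to $\wcl/{\bis}$. More precisely:
\begin{enumerate}
\item[(i)] From every formula of \pdl{} one can compute an equivalent, and hence bisimulation-invariant, formula of \wcl.
\item[(ii)] From every $\varphi\in\wcl$ one can compute $\varphi_\blacktriangledown\in\pdl$ such that $\varphi\equiv\varphi_\blacktriangledown$ iff $\varphi$ is bisimulation-invariant.
\end{enumerate}
\end{theorem}

The manuscript~\cite{Car15a} also states this theorem with the transitive-closure logic \fotc{} in place of \wcl, but a warning on its first page withdraws that statement. We neither prove nor refute it. Section~\ref{sec:versus} shows that the equivalence on trees from which it was derived is false.

\paragraph{Expressiveness on trees.}
The original proof of Theorem~\ref{thm:main} goes through a class of alternating parity automata. It develops normal forms for multi-sorted monadic first-order logic and its completely additive fragment. It then proves a simulation theorem by transforming strategies, deduces closure under projection, and returns to \pdl{} through the automata characterization of~\cite{CV14}.

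We work with formulas throughout. Let \cpdl{} be \pdl{} extended with the modalities ``at least $k$ $\ell$-successors satisfy~$\varphi$''.

\begin{theorem}\label{thm:trees}
On trees, \wcl{} and \cpdl{} are effectively equivalent.
\end{theorem}

The one substantial step is to eliminate a chain quantifier from $\ewc p.\varphi$, where $\varphi\in\cpdl$. Start with $p$ empty, and then let it denote a subset of a path from the root. Formulas change their truth values only on that path. At each node, therefore, at most one child changes, and every count of children moves by at most one. A program can walk down the path, guess the new truth values, and verify each guess by a test about the \emph{old} tree, with the counting thresholds shifted by $-1$, $0$ or $1$. Since the path is finite, guesses that pass all the tests are correct.

Sections~\ref{sec:trees} and~\ref{sec:bis} contain the whole proof. Section~\ref{sec:versus} is a supplement on the other formalisms of~\cite{Car15a}.

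\section{Preliminaries}

\subsection{Transition systems and trees}

We fix a countably infinite set of proposition letters and, as in~\cite{Car15a}, a set of actions $\acts=\{\ell_1,\dots,\ell_r\}$. A \emph{model} $\model=\tup{S,(R_\ell)_{\ell\in\acts},V,s_I}$ consists of a set of nodes, binary relations on it, a set $V(p)\subseteq S$ for each letter $p$, and a distinguished node. The model $\model[p\mapsto X]$ is obtained by changing $V(p)$ to~$X$.

A \emph{path} is a sequence $s_0,\dots,s_n$, with $n\geq0$, in which every pair $(s_i,s_{i+1})$ belongs to some $R_\ell$. Nodes may be repeated. A \emph{chain} is a subset of the nodes of a path; these are the generalized finite chains of~\cite{Car15a}. Every subset of a chain is a chain.

A \emph{tree} is a model in which all nodes are reachable from the root $s_I$, the root has no incoming edge, and every other node has exactly one, carrying exactly one action. These are the strict trees of~\cite{Car15a}. Branching and depth may be infinite. In a tree, the chains are exactly the subsets of paths that start at the root.

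\subsection{Propositional Dynamic Logic}

The formulas and programs of \cpdl{} are generated by
\begin{align*}
\varphi &::= p \mid \bot \mid \neg\varphi \mid \varphi\lor\varphi \mid \tup{\pi}\varphi \mid \Diamond_\ell^k\varphi,\\
\pi &::= \ell \mid \varphi? \mid \pi;\pi \mid \pi\oplus\pi \mid \pi^*,
\end{align*}
where $\ell\in\acts$ and $k$ is an integer. The logic \pdl{} is the fragment without $\Diamond_\ell^k$.

A program $\pi$ denotes a relation $R_\pi$. The test $\varphi?$ denotes the identity on the nodes satisfying $\varphi$, and the three program operations denote composition, union and reflexive-transitive closure. A node satisfies $\tup\pi\varphi$ if one of its $R_\pi$-successors satisfies $\varphi$. It satisfies $\Diamond_\ell^k\varphi$ if at least $k$ of its $R_\ell$-successors do, which is always the case for $k\leq0$. We put $[\pi]\varphi:=\neg\tup\pi\neg\varphi$ and write $\model\models\varphi$ if $s_I$ satisfies $\varphi$. Truth at a node of a tree depends only on the subtree at that node.

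Programs are regular expressions whose letters are actions and tests, with $\bot?$ and $\top?$ standing for the empty language and the empty word. The relation $R_\pi$ is the union of the relations denoted by the words of $\pi$. Kleene's theorem~\cite{Kle56} thus takes the following form.

\begin{fact}\label{fact:kleene}
The following constructions are effective.
\begin{enumerate}
\item[(a)] For every program there is a finite nondeterministic automaton accepting its words.
\item[(b)] Let $u,v$ be vertices of a finite directed multigraph whose edges are labelled by programs. There is a program $\pi_{u,v}$ that denotes the union, over all walks from $u$ to $v$, of the composition of the labels along the walk.
\end{enumerate}
\end{fact}

\subsection{Bisimulation}

A \emph{bisimulation} is a relation between two models such that related nodes satisfy the same letters and, for each $\ell$, every $R_\ell$-successor of either node is related to some $R_\ell$-successor of the other. We write $\model\bis\model'$ if a bisimulation relates the distinguished nodes. A formula is \emph{bisimulation-invariant} if it has the same truth value in any two such models. The usual induction on formulas and programs shows that all formulas of \pdl{} have this property.

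\subsection{Weak chain logic}

The formulas of \wcl{} are generated by
\[
\varphi ::= {\Downarrow}p \mid p\sqsubseteq q \mid R_\ell(p,q) \mid \neg\varphi \mid \varphi\lor\varphi \mid \ewc p.\varphi .
\]
The three atoms say that $V(p)=\{s_I\}$, that $V(p)\subseteq V(q)$, and that each node of $V(p)$ has an $R_\ell$-successor in $V(q)$. We have $\model\models\ewc p.\varphi$ iff $\model[p\mapsto X]\models\varphi$ for some chain $X$, and $\awc$ is the dual quantifier. Free letters may denote arbitrary sets.

A set is empty iff it is included in every chain. It is a singleton iff it is non-empty and is included in every non-empty chain that it contains. Hence \wcl{} can quantify over singletons. On singletons the atoms express being $s_I$, membership in a set, equality and the relations $R_\ell$. We therefore use first-order variables $x,y,u,v$ freely.

\section{Characterization of \wcl{} on trees}\label{sec:trees}

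In this section we prove Theorem~\ref{thm:trees}. The first two lemmas show that \cpdl{} is closed under chain quantification on trees. The translations then follow by induction.

\subsection{One-step expansions}

\begin{definition}
A finite set $\Sigma$ of \cpdl-formulas is \emph{closed} if every $\psi\in\Sigma$ is equivalent to a Boolean combination $e(\psi)$ of letters and of formulas $\Diamond_\ell^k\chi$ with $\chi\in\Sigma$. We call $e(\psi)$ the \emph{expansion} of $\psi$.
\end{definition}

\begin{lemma}\label{lem:closed}
For every $\varphi\in\cpdl$ one can compute a closed set containing $\varphi$, together with its expansions.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, noting that finite unions of closed sets are closed. If $\varphi$ is not of the form $\tup\pi\psi$, it suffices to add $\varphi$ to the union of the closed sets of its immediate subformulas.

Let $\varphi=\tup\pi\psi$, and take an automaton for $\pi$. For each state $q$ let $\pi_q$ be a program for the words accepted from $q$, choosing $\pi$ itself for the initial state. Put $\theta_q:=\tup{\pi_q}\psi$. Split an accepted word at its first action, if there is one. The tests before that point are all made at the same node, so any loop in that part of the run can be dropped. Hence $\theta_q$ is equivalent to the finite disjunction of the formulas
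\[
\alpha_1\land\dots\land\alpha_n\land\psi
\qquad\text{and}\qquad
\alpha_1\land\dots\land\alpha_n\land\Diamond_\ell^1\theta_{q''},
\]
where $\alpha_1?\cdots\alpha_n?$ labels a loop-free run from $q$ to a state $q'$, and $n\geq0$. In the first formula $q'$ must be accepting; in the second it must have an $\ell$-transition to $q''$.

By induction, $\psi$ and the formulas tested in $\pi$ lie in a closed set. Replacing them by their expansions turns the disjunction into an expansion of $\theta_q$. So this set stays closed when all the $\theta_q$ are added to it.
\end{proof}

\subsection{Closure under projection}

\begin{lemma}\label{lem:proj}
For every $\varphi\in\cpdl$ and every letter $p$ one can compute $\varphi'\in\cpdl$ such that, for all trees $\tree$,
\[
\tree\models\varphi' \quad\text{iff}\quad \tree[p\mapsto X]\models\varphi \text{ for some chain } X.
\]
\end{lemma}

\begin{proof}
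Let $\Sigma$ be a closed set containing $\varphi$. A \emph{type} is a map $\Sigma\to\{0,1\}$. We write $\tp_X(s)$ for the type that lists the truth values of the formulas of $\Sigma$ at the node $s$ of $\tree[p\mapsto X]$. The notation $s\models\psi$ always refers to $\tree$ itself.

Let $\chi_\bot$ be the result of substituting $\bot$ for $p$ in $\chi$. For a type $\rho$, the formula
\[
\told(\rho):=\bigwedge_{\rho(\chi)=1}\chi_\bot\ \land\bigwedge_{\rho(\chi)=0}\neg\chi_\bot
\]
holds at $s$ iff $\tp_\varnothing(s)=\rho$. For a type $\sigma$, consider the Boolean combination
\[
\bigwedge_{\sigma(\psi)=1}e(\psi)\ \land\bigwedge_{\sigma(\psi)=0}\neg e(\psi),
\]
which holds at $s$ in $\tree[p\mapsto X]$ iff $\tp_X(s)=\sigma$. Given $b\in\{\bot,\top\}$, an action $\ell$ and a map $\delta:\Sigma\to\{-1,0,1\}$, we obtain the formula $\tnew(\sigma,b,\ell,\delta)$ by replacing the constituents of this combination as follows:
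\[
p\ \mapsto\ b,\qquad
\Diamond_\ell^k\chi\ \mapsto\ \Diamond_\ell^{k-\delta(\chi)}\chi_\bot,\qquad
\Diamond_m^k\chi\ \mapsto\ \Diamond_m^{k}\chi_\bot\quad(m\neq\ell).
\]
The other letters are kept. If $\delta=0$, the result does not depend on $\ell$, and we write $\tnew(\sigma,b)$.

\begin{claim}
Let $X$ be a set of nodes, $s$ a node, and $b$ the truth value of $s\in X$.
\begin{enumerate}
\item[(a)] If $X$ contains no proper descendant of $s$, then $\tp_X(s)=\sigma$ iff $s\models\tnew(\sigma,b)$.
\item[(b)] If all proper descendants of $s$ in $X$ lie in the subtree at one $\ell$-child $t$ of $s$, then
\[
\tp_X(s)=\sigma \quad\text{iff}\quad s\models\tnew\big(\sigma,b,\ell,\tp_X(t)-\tp_\varnothing(t)\big).
\]
\end{enumerate}
\end{claim}

\noindent\textsc{Proof of Claim.}
A child whose subtree misses $X$ satisfies $\chi$ in $\tree[p\mapsto X]$ iff it satisfies $\chi_\bot$ in $\tree$. In (a) this applies to all children of $s$, so each replacement preserves the truth value at $s$. In (b) it applies to all children except $t$, which settles the actions $m\neq\ell$. Put $\delta:=\tp_X(t)-\tp_\varnothing(t)$. If $N$ of the $\ell$-children satisfy $\chi_\bot$ in $\tree$, then $N+\delta(\chi)$ of them satisfy $\chi$ in $\tree[p\mapsto X]$. This number is at least $k$ iff $N\geq k-\delta(\chi)$, also when $N$ is infinite.\hfill$\blacktriangleleft$

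\medskip
Now form a finite multigraph whose vertices are the types and one further vertex $\fin$. For all types $\sigma,\tau,\rho$ and all $b,\ell$ it has the edges
\[
\sigma\xrightarrow{\ \tnew(\sigma,b,\ell,\tau-\rho)?\ ;\ \ell\ ;\ \told(\rho)?\ }\tau
\qquad\text{and}\qquad
\sigma\xrightarrow{\ \tnew(\sigma,b)?\ }\fin .
\]
With the programs of Fact~\ref{fact:kleene}(b), define
\[
\varphi':=\bigvee_{\sigma(\varphi)=1}\tup{\pi_{\sigma,\fin}}\top .
\]
The test $\told(\rho)?$ succeeds at $t$ exactly for $\rho=\tp_\varnothing(t)$. Thus $\tree\models\varphi'$ iff there are a path $s_0\,R_{m_0}\,s_1\cdots R_{m_{n-1}}\,s_n$ from the root, truth values $b_0,\dots,b_n$, and types $\sigma_0,\dots,\sigma_n$ with $\sigma_0(\varphi)=1$, such that
\begin{equation}\tag{$*$}
\begin{aligned}
s_i&\models\tnew\big(\sigma_i,b_i,m_i,\sigma_{i+1}-\tp_\varnothing(s_{i+1})\big)\quad\text{for all } i<n,\\
s_n&\models\tnew(\sigma_n,b_n).
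\end{aligned}
\end{equation}
Fix the path and the truth values, and put $X:=\{s_i\mid b_i=\top\}$. By part (a) of the claim, the condition on $s_n$ says that $\sigma_n=\tp_X(s_n)$. If $\sigma_{i+1}=\tp_X(s_{i+1})$, then by part (b) the condition on $s_i$ says that $\sigma_i=\tp_X(s_i)$. By downward induction, $(*)$ holds iff $\sigma_i=\tp_X(s_i)$ for all $i$.

The sets $X$ that arise in this way are exactly the chains of $\tree$. So $\tree\models\varphi'$ iff $\tp_X(s_I)(\varphi)=1$ for some chain $X$.
\end{proof}

\subsection{Translations}

Theorem~\ref{thm:trees} follows from the next two propositions.

\begin{proposition}\label{prop:forth}
Every formula of \wcl{} can be effectively translated into a formula of \cpdl{} that is equivalent to it on trees.
\end{proposition}

\begin{proof}
Let $d:=\ell_1\oplus\dots\oplus\ell_r$. The atoms ${\Downarrow}p$, $p\sqsubseteq q$ and $R_\ell(p,q)$ are translated as
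\[
p\land[d;d^*]\neg p,\qquad [d^*](p\to q),\qquad [d^*](p\to\tup\ell q).
\]
The translation commutes with the Boolean connectives, and Lemma~\ref{lem:proj} handles the quantifier.
\end{proof}

\begin{proposition}\label{prop:back}
Every formula of \cpdl{} can be effectively translated into a formula of \wcl{} that is equivalent to it on all models.
\end{proposition}

\begin{proof}
By simultaneous induction we define \wcl-formulas $\hat\varphi(x)$ and $\hat\pi(x,y)$, saying that $x$ satisfies $\varphi$ and that $x\,R_\pi\,y$. The translation of $\varphi$ is then $\exists x.({\Downarrow}x\land\hat\varphi(x))$. All semantic clauses other than the one for iteration are first-order, and we simply transcribe them. For $\pi^*$ we take the following formula, with fresh bound variables:
\[
\ewc Y.\Big(x\in Y\land\awc Z.\big(x\in Z\land\mathrm{cl}(Y,Z)\to y\in Z\big)\Big),
\]
where $\mathrm{cl}(Y,Z)$ is $\forall u\,\forall v.(u\in Z\land v\in Y\land\hat\pi(u,v)\to v\in Z)$.

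Suppose that $x=s_0\,R_\pi\,s_1\cdots R_\pi\,s_n=y$. Each of these steps follows a path of the model, so $Y:=\{s_0,\dots,s_n\}$ is a chain. Any $Z$ that contains $x$ and satisfies $\mathrm{cl}(Y,Z)$ contains every $s_i$, and in particular $y$.

Conversely, let $Y$ witness the formula, and let $Z:=\{v\in Y\mid x\,R_\pi^*\,v\}$. This set is a chain, contains $x$ and satisfies $\mathrm{cl}(Y,Z)$. Hence $y\in Z$, and so $x\,R_\pi^*\,y$.
\end{proof}

\paragraph{Historical remarks and related results.}
Chain logic was introduced by Thomas~\cite{Tho84}. The plan of characterizing a monadic logic on trees by a counting logic, and then removing the counting, is that of Moller and Rabinovich~\cite{MR03} for path logic and $\mathrm{CTL}^*$. Following Hafer and Thomas~\cite{HT87}, they carry it out by proving a composition theorem. Boja\'nczyk, Straubing and Walukiewicz~\cite[Section~3.2]{BSW12} remark, without giving the proof, that similar composition theorems identify chain logic on finite forests with a graded version of \pdl. Carreiro~\cite{Car15a} conjectures that \pdl{} with counting on atomic actions matches his automata. More recent work continues to use tree automata, for chain logic with infinite chains in~\cite{BBMP24a,BBMP24b} and for variants of monadic second-order logic on enriched trees in~\cite{Blu26}.

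Lemma~\ref{lem:closed} is a form of the Fischer--Ladner closure~\cite{FL79}, with programs presented as automata as in~\cite{HS85}. Two further ideas come from~\cite{Car15a}. One is to read everything off the quantified path with $p$ empty, as in the two-part automaton defined there. The other is to relativize a least fixpoint to a chain, which Proposition~\ref{prop:back} applies directly to iteration. Our contribution is the direct proof of Lemma~\ref{lem:proj} by shifting thresholds, which takes the place of a simulation or composition theorem.

\section{Expressiveness modulo bisimilarity}\label{sec:bis}

It remains to remove the counting. We use $\omega$-unravellings, as in~\cite{JW96}.

The nodes of the tree $\model^\omega$ are the finite sequences $s_0(m_1,j_1)s_1\cdots(m_n,j_n)s_n$ with $s_0=s_I$, $s_{i-1}\,R_{m_i}\,s_i$ and $j_i\in\mathbb N$. The $\ell$-children of a sequence are its extensions by one step $(\ell,j)s$. A sequence satisfies the same letters as its last node. Relating each sequence to its last node gives a bisimulation, so $\model^\omega\bis\model$.

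\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Proposition~\ref{prop:back}.

For (ii), translate $\varphi$ into \cpdl{} by Proposition~\ref{prop:forth}. In the result, including its tests, replace each $\Diamond_\ell^k\psi$ by $\tup\ell\psi$ if $k\geq1$ and by $\top$ otherwise. This gives $\varphi_\blacktriangledown\in\pdl$. In $\model^\omega$ every $\ell$-child of a node is one of infinitely many $\ell$-children with isomorphic subtrees, so these replacements change no truth value there. Since \pdl{} is bisimulation-invariant, we get
\[
\model\models\varphi_\blacktriangledown
\quad\text{iff}\quad \model^\omega\models\varphi_\blacktriangledown
\quad\text{iff}\quad \model^\omega\models\varphi
\]
for every model $\model$. If $\varphi$ is bisimulation-invariant, the last condition is equivalent to $\model\models\varphi$, and so $\varphi\equiv\varphi_\blacktriangledown$. Conversely, if $\varphi\equiv\varphi_\blacktriangledown$, then $\varphi$ inherits the invariance of $\varphi_\blacktriangledown$.
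\end{proof}

\begin{remark}
It is enough to use the indices $j_i<K$, where $K\geq1$ bounds the thresholds in the \cpdl-translation of $\varphi$. The theorem therefore also holds relative to finite trees and to finitely branching trees.
\end{remark}

\section{\wcl{} versus automata versus \fotc}\label{sec:versus}

Theorem~1.4 of~\cite{Car15a} equates \wcl{} on trees with additive-weak automata and, in its withdrawn part, with \fotc. The first equivalence follows from Theorem~\ref{thm:trees}, and the second fails.

\subsection{Additive-weak automata}

We recall these automata, with acceptance in its standard fixpoint form. There are finitely many states, one of them initial. A \emph{colour} is a subset of a fixed finite set of letters. For each state $a$ and colour $c$ there is a sentence $\Delta(a,c)$ of monadic first-order logic with equality. It is read in the set of children of a node, sorted by their actions, and its predicates are the states, which occur positively.

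Draw an edge from $a$ to $b$ if $b$ occurs in some $\Delta(a,c)$. Each strongly connected component $C$ is given parity $1$ or $0$. Working upwards through the components, let $(W_a)_{a\in C}$ be the least (parity $1$) or greatest (parity $0$) solution of
\[
W_a=\{s\mid \Delta(a,\text{colour of }s)\text{ holds when each $b$ denotes the children of $s$ in $W_b$}\}.
\]
A tree is accepted if its root lies in the set of the initial state.

The automaton is \emph{additive-weak} if, for $a$ in a component $C$ of parity $1$, each $\Delta(a,c)$ is completely additive in $C$. This means that a true instance stays true under some shrinking of the predicates in $C$ that leaves one of them with at most one element and the others empty. For parity $0$ the same is required of the dual sentence, obtained by negating the sentence and all its predicates.

\begin{corollary}
On trees, \wcl{} and additive-weak automata are effectively equivalent.
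\end{corollary}

\begin{proof}
By Theorem~\ref{thm:trees} we may replace \wcl{} by \cpdl.

Given a formula, run the construction of Lemma~\ref{lem:closed}. Whenever it adds a formula $\psi$, create a state $\psi$ of parity $1$ and a state $\bar\psi$ of parity $0$. Their transitions are $e(\psi)$ and $\neg e(\psi)$ in negation normal form, with the letters evaluated by the colour. Here $\Diamond_\ell^k\chi$ is read as ``at least $k$ $\ell$-children are in $\chi$'', and its negation as ``fewer than $k$ $\ell$-children are outside $\bar\chi$''. Cycles occur only among the $\theta_q$ of one diamond, or among their barred copies. Each disjunct of $e(\theta_q)$ asks for at most one child in at most one of these states, so the automaton is additive-weak. The truth sets of the $\theta_q$ form the least solution of their equations, since they are witnessed by finite runs. By induction and duality, $W_\psi$ is the truth set of $\psi$ and $W_{\bar\psi}$ is its complement. Take the given formula as the initial state.

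Given an automaton, we define the sets $W_a$ in \cpdl, one component $C$ at a time. Passing to complements if necessary, assume that $C$ has parity $1$. Then $s\in W_a$ iff there are a path $s=s_0,\dots,s_n$ and states $a=a_0,\dots,a_n$ in $C$ with the following property. For $i<n$, the transition of $a_i$ holds at $s_i$ when $a_{i+1}$ denotes $\{s_{i+1}\}$ and the other states of $C$ are empty; for $i=n$ it holds with all of $C$ empty. Indeed, the sets so described are contained in the $W_a$ by monotonicity, and they are closed under the equations by additivity.

The truth of a monadic sentence of quantifier rank $h$ depends only on the numbers, counted up to $h$, of elements of each sort and atomic type. The lower states are definable by induction. So the condition at $s_i$ is a \cpdl-test, once we specify the action leading to $s_{i+1}$ and the lower states holding at $s_{i+1}$. A program can guess these data, make the test, move, and check the guess. Fact~\ref{fact:kleene}(b), applied with the vertex set $C\cup\{\fin\}$, now defines $W_a$.
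\end{proof}

\subsection{Transitive closure}

The logic \fotc{} extends first-order logic by the reflexive-transitive closure of definable binary relations. It is known to simulate tree-walking automata~\cite{CS10}, and we spell out a familiar instance.

A \emph{Boolean expression} is a finite binary tree, with one action for left children and one for right children, whose inner nodes are labelled $\land$ or $\lor$ and whose leaves are labelled $0$ or $1$.

\begin{fact}[{\cite[Lemma~2.5.12]{Boj04}; see also~\cite{BM17}}]\label{fact:bool}
The Boolean expressions of value $1$ are not definable in chain logic, and hence not in \wcl.
\end{fact}

\begin{proposition}
Some sentence of \fotc{} is not equivalent on finite trees to any formula of \wcl.
\end{proposition}

\begin{proof}
Evaluate an expression from left to right, skipping a right argument when the left one decides the gate. After reading a leaf, the evaluation climbs to the nearest node, possibly the leaf itself, that is the left child of a $\land$-node (if the leaf is $1$) or of a $\lor$-node (if it is $0$). The next leaf read is the leftmost one under the right sibling of that node. If there is no such node, the label of the current leaf is the value of the expression.

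This next-leaf relation is first-order definable from the child relations and the descendant relation, and so it is definable in \fotc. The value is $1$ iff its reflexive-transitive closure leads from the leftmost leaf to a $1$-leaf that has no next leaf. Now apply Fact~\ref{fact:bool}.
\end{proof}

\section{Conclusions and open problems}

The equivalence $\pdl\equiv\wcl/{\bis}$ rests on one observation: marking a finite chain in a tree affects at most one child of each node, and a program that counts children can follow these changes.

\paragraph{Open question.}
The sentence constructed above is not shown to be bisimulation-invariant, so it does not decide whether $\pdl\equiv\fotc/{\bis}$ over all models. As far as we know, this question remains open.

\end{document}
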